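\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\dd}{\mathinner{.\,.}}
\newcommand{\Sy}{\mathsf{S}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\LCE}{\mathrm{LCE}}
\newcommand{\first}{\mathrm{first}}

\title{Lempel--Ziv (LZ77) Compression in Optimal Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Lempel--Ziv (LZ77) factorization greedily cuts a text into $z$ phrases, each a single letter or a copy of an earlier fragment. A length-$n$ text over an alphabet of size $\sigma$ occupies $N=n/\log_\sigma n$ machine words, so $\Oh(N)$ is the best running time one can hope for. Kempa and Kociumaka reached $\Oh(N\sqrt{\log n})$ time, and later showed that going faster requires a faster algorithm for Dictionary Matching. In $\Oh(N)$ time, the best known guarantee is Ellert's factorization with $3z$ phrases.

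We show that optimal time costs almost nothing in compression. For every constant $\epsilon>0$, in $\Oh(N)$ time we cut the text into at most $z$ pieces, each a copy followed by at most $\lceil\epsilon\log_\sigma n\rceil$ explicit letters. With fixed-width fields, this is within a factor $1+\epsilon$ of the size of LZ77 in bits. In the standard format, we obtain $(\frac32+o(1))z$ phrases in $\Oh(N)$ time. We prove that any smaller constant would give an optimal-time algorithm for a search version of Dictionary Matching. The number $z$ itself can nevertheless be estimated within a factor $1\pm n^{-1/9}$ in $\Oh(N)$ time.

We also compute the exact factorization in $\Oh(N+z\log^{1/2+o(1)}n)$ time. The previous exponent was $3+\epsilon$, and $\frac12$ is best possible unless Dictionary Matching can be sped up. We do not improve the worst-case time of exact factorization.
\end{abstract}

\section{Introduction}\label{sec:intro}

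The LZ77 factorization~\cite{LZ76,ZL77} reads a text $T[1\dd n]$ from left to right. At each step it removes the longest prefix of the remaining text that also starts at an earlier position, or one letter if there is no such prefix. Each of the resulting $z$ phrases is stored in a constant number of words. The factorization has three main uses.
\begin{itemize}
\item It is the first stage of widely used compressors, such as those behind \texttt{zip}, \texttt{gz}, and \texttt{png}.
\item It is the input from which small grammars~\cite{Ryt03,CLL05}, and hence many compressed indexes, are built.
\item Its size $z$ is a standard measure of how repetitive a text is.
\end{itemize}

In the word RAM, a text over $[0\dd\sigma)$ is stored in $\Theta(N)$ words, where
\[N:=n/\log_\sigma n,\]
and the output has size $z=\Oh(N)$~\cite{LZ76}. The classical algorithms take $\Theta(n)$ time~\cite{CI08}. Kempa and Kociumaka~\cite{KK24} lowered this to $\Oh(N\sqrt{\log n})$, leaving open whether $\Oh(N)$ is possible. They then identified an obstacle~\cite{KK25}. In \emph{Dictionary Matching}, we are given a binary text of length $n$ and about $n/\log n$ patterns of length about $2\log n$, and we ask whether some pattern occurs in the text. Computing even the parity of $z$ is at least as hard as this problem, for which the best published bound is also $\Oh(N\sqrt{\log n})$.

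This obstacle concerns the exact greedy factorization of a barely compressible text. The three uses above need less: a short encoding, a factorization with few phrases, or an accurate value of $z$. This leads to our question:
\[\text{\emph{How much of LZ77 can be computed in optimal $\Oh(N)$ time?}}\]

\paragraph{Our Results}
Throughout, the text is given in packed form and $\sigma=n^{\Oh(1)}$. The algorithms are deterministic, except for that of Theorem~\ref{th:estimate}.

Practical formats let a copy be followed by a few explicit letters. With this freedom, optimal time requires no additional phrases.

\begin{theorem}[Section~\ref{sec:literals}]\label{th:literals}
For every $\epsilon\in(0,1]$, in $\Oh(N/\epsilon)$ time we can cut $T$ into at most $z$ pieces, each consisting of a possibly empty copy of an earlier fragment followed by at most $\lceil\epsilon\log_\sigma n\rceil$ explicit letters.
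\end{theorem}

The plain encoding of LZ77 spends two $\lceil\log n\rceil$-bit fields per phrase. The explicit letters add at most $2\epsilon\log n$ bits per piece, so our encoding is larger by a factor of at most $1+\epsilon$.

In the standard format, every phrase is one letter or one copy. Here Ellert~\cite{Ell23} obtained $3z$ phrases in $\Oh(N)$ time. We halve this.

\begin{theorem}[Section~\ref{sec:threehalves}]\label{th:threehalves}
In $\Oh(N)$ time we can compute an LZ77-like factorization of $T$ with at most $(\frac32+\Oh(n^{-1/4}))z$ phrases.
\end{theorem}

The constant $\frac32$ is where dictionary problems enter. In \emph{Partial Dictionary Matching} (Definition~\ref{def:pdm}), all patterns are promised to occur, and we must locate a constant fraction of them. We know no algorithm for it that beats $\Oh(N\sqrt{\log n})$ by a power of $\log n$, even on random texts.

\begin{theorem}[Section~\ref{sec:hardness}]\label{th:hardness}
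For every constant $\epsilon>0$ there is a constant $K$ with the following property. Suppose that an LZ77-like factorization with at most $(\frac32-\epsilon)z$ phrases can be computed in time $t(n)$ for texts of length at most $n$ over five letters. Then $(K,\epsilon)$-Partial Dictionary Matching can be solved in time $t(\Oh(n))+\Oh(n/\log n)$.
\end{theorem}

Next, we turn to exact factorization. The best output-sensitive bounds were $\Oh(N+z\log^{3+\epsilon}z)$, and $\Oh(N+z\log^{23/5+\epsilon}z)$ for the variant in which a phrase may not overlap its source~\cite{Ell23}. We show that the $\sqrt{\log n}$ overhead of~\cite{KK24} needs to be paid only per word of the \emph{output}.

\begin{theorem}[Section~\ref{sec:exact}]\label{th:exact}
The LZ77 factorization can be computed in $\Oh(N+z\sqrt{\log n}\,(\log\log n)^6)$ time and $\Oh(N)$ working space. The same holds for the non-overlapping variant, with $z$ denoting its number of phrases.
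\end{theorem}

The time is thus optimal for every text that LZ77 shrinks by a factor of $\sqrt{\log n}\,(\log\log n)^6$. Since $z=\Oh(N)$, an exponent below $\frac12$ would carry over to Dictionary Matching by~\cite{KK25}.

Finally, although the parity of $z$ is hard, its leading digits are not.

\begin{theorem}[Section~\ref{sec:estimate}]\label{th:estimate}
A randomized $\Oh(N)$-time algorithm returns a number $\tilde z$ such that $|\tilde z-z|\le z/n^{1/9}$ with probability at least $1-1/n$.
\end{theorem}

These results fall short of settling the complexity of exact LZ77: for $z=\Theta(N)$, Theorem~\ref{th:exact} gives nothing beyond~\cite{KK24}. Moreover, Theorem~\ref{th:hardness} is a reduction and not an unconditional lower bound. We do not know whether the hardness of Partial Dictionary Matching follows from that of the decision problem in~\cite{KK25}.

\paragraph{Related Work}
The first bound of the form $\Oh(N+z\,\mathrm{polylog}\,n)$ follows from the work of Kempa~\cite{Kem19}. Ellert and Nalbach~\cite{EN26} study practical LZ77 algorithms based on synchronizing sets. Fischer et al.~\cite{FGGK15} compute $(1+\epsilon)z$ phrases in small space but superlinear time. Raskhodnikova et al.~\cite{RRRS13} estimate $z$ by sampling without reading the whole text, with much larger error.

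Several of our ingredients are borrowed. Computing previous factors only at synchronizing positions is the idea behind Ellert's approximation~\cite{Ell23}. Searching for occurrences around phrase boundaries by two-dimensional queries goes back to K\"arkk\"ainen and Ukkonen~\cite{KU96}. Prefix range minimum queries and the index for short and periodic patterns come from~\cite{KK24}. Alphabetic codes~\cite{GM59} along heavy paths are familiar from labeling schemes~\cite{AGKR04}.

\paragraph{Organization of the Paper}
Section~\ref{sec:prelim} states the known results that we use, and Section~\ref{sec:overview} outlines the proofs. Section~\ref{sec:tools} develops three tools. Section~\ref{sec:approx} contains the approximation algorithms, Section~\ref{sec:output} the exact algorithm and the estimator, and Section~\ref{sec:hardness} the reduction.

\section{Preliminaries}\label{sec:prelim}

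\paragraph{Basic Definitions}
We write $[i\dd j)$ and $[i\dd j]$ for integer intervals, and $T[i\dd j)$ for the fragment $T[i]\cdots T[j-1]$. The length of the longest common prefix of $T[i\dd n]$ and $T[j\dd n]$ is $\LCE(i,j)$. We let $\first(i,\ell)$ be the starting position of the leftmost occurrence of the string $T[i\dd i+\ell)$ in $T$. Logarithms are binary unless a base is shown, and $n$ is sufficiently large.

\paragraph{Lempel--Ziv Compression}
A fragment $T[i\dd j)$ is a \emph{previous factor with shift} $\Delta\in[1\dd i)$ if it equals $T[i-\Delta\dd j-\Delta)$. Every subfragment is then a previous factor with the same shift. An \emph{LZ77-like factorization} cuts $T$ into phrases, each a single letter or a previous factor. Computing it includes reporting a shift for every phrase of length at least two.

The LZ77 factorization always takes the longest available phrase. Because previous factors are closed under taking subfragments, this minimizes the number of phrases. The non-overlapping variant additionally requires $\Delta\ge j-i$. Both variants have $\Oh(N)$ phrases~\cite{LZ76,KK24}.

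\paragraph{Model of Computation}
We use the word RAM with $\Theta(\log n)$-bit words. If $\log_\sigma n<100$, then $N=\Theta(n)$, and linear-time algorithms~\cite{CI08,CT11} prove all our upper bounds. Otherwise, we surround the text by two new letters. With lookup tables this takes $\Oh(N)$ time. It at most doubles $\log\sigma$ and adds two one-letter phrases. From now on, $T[1]$ and $T[n]$ therefore occur only once, and
\[\tau_0:=\lfloor\tfrac1{24}\log_\sigma n\rfloor\ge1.\]
The reverse of $T$ can also be packed in $\Oh(N)$ time. Radix sort orders $m$ keys of $\Oh(\log n)$ bits in $\Oh(m+\sqrt n)$ time.

\paragraph{String Synchronizing Sets}
For $\tau\ge1$, let $\R$ be the set of all $i\in[1\dd n-3\tau+2]$ such that $T[i\dd i+3\tau-1)$ has a period at most $\tau/3$.

\begin{definition}[\cite{KK19}]
A set $\Sy\subseteq[1\dd n-2\tau+1]$ is \emph{$\tau$-synchronizing} if it has two properties.
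\begin{enumerate}
\item \emph{Consistency:} whether $i\in\Sy$ depends only on the string $T[i\dd i+2\tau)$.
\item \emph{Density:} for $i\in[1\dd n-3\tau+2]$, the set $\Sy\cap[i\dd i+\tau)$ is empty exactly when $i\in\R$.
\end{enumerate}
\end{definition}

\begin{theorem}[{\cite[Theorems 8.11, 4.3, and 5.4]{KK19}}]\label{th:sss}
For $1\le\tau\le\tau_0$, in $\Oh(n/\tau)$ time we can compute a $\tau$-synchronizing set of size $\Oh(n/\tau)$ and sort the suffixes starting at its elements. After $\Oh(N)$-time preprocessing, LCE queries take $\Oh(1)$ time.
\end{theorem}

A \emph{$\tau$-run} is a maximal fragment of length at least $3\tau-1$ that has a period at most $\tau/3$. Density and the periodicity lemma give two standard facts (see~\cite{KK19} and~\cite[Section 5.4.1]{KK24}).
\begin{itemize}
\item[(R1)] A fragment $T[i\dd j)$ of length at least $3\tau-1$ has a period at most $\tau/3$ if and only if $\Sy\cap[i\dd j-2\tau]=\emptyset$.
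\item[(R2)] The $\tau$-runs are the fragments $T[s+1\dd s'+2\tau-1)$, where $s<s'$ are consecutive elements of $\Sy$ with $s'-s>\tau$.
\end{itemize}
The shortest period of a run, and the place where its lexicographically least rotation starts, can be read from a table indexed by the first $3\tau-1$ letters of the run. For $\tau\le\tau_0$, this table is built in $o(\sqrt n)$ time.

\paragraph{Leftmost Occurrences}
We use the following two results of~\cite{KK24}.

\begin{theorem}[{\cite[Sections 5.2 and 5.4]{KK24}}]\label{th:easy}
Let $\tau=\tau_0$. After $\Oh(N)$-time preprocessing, $\first(i,\ell)$ can be computed in $\Oh(\log\log n)$ time whenever $\ell<3\tau-1$ or $i\in\R$.
\end{theorem}

\begin{theorem}[{Prefix RMQ, \cite[Section 4.2]{KK24}, with $h=\sigma=2$}]\label{th:prmq}
Consider a sequence of at most $m$ items, each with a value in $[0\dd m)$ and a packed binary label of length $\lfloor\log m\rfloor$. In $\Oh(m\sqrt{\log m}\log\log m)$ time and $\Oh(m\log\log m)$ space, we can preprocess it for the following queries. Given a range of the sequence and a binary string $X$, return the item of least value in the range whose label starts with $X$, or report that there is none. A query takes $\Oh((\log\log m)^2)$ time.
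\end{theorem}

We also use three standard structures, each built in time linear in its size:
\begin{itemize}
\item range minimum queries in $\Oh(1)$ time~\cite{FH11};
\item predecessor queries on sorted $\Oh(\log n)$-bit keys in $\Oh(\log\log n)$ time~\cite[Proposition 2]{FG15};
\item the compact trie of a sorted set of suffixes, given LCE queries, with \emph{weighted ancestor} queries in $\Oh(\log\log n)$ time~\cite[Proposition 4.1]{KK23}. Such a query returns the highest ancestor of a leaf whose string depth is at least a given number.
\end{itemize}

\section{Technical Overview}\label{sec:overview}

\paragraph{One Exact End Is Cheap}
We choose $\Oh(n/\tau)$ \emph{anchors} so that every long phrase has an anchor near each end, and the corresponding positions of some source are anchors too. Sorting the suffixes at the anchors finds, for each anchor, the longest match with an earlier anchor to the right. This recovers a phrase up to its exact right end, losing $\Oh(\tau)$ letters on the left. Sorting reversed prefixes recovers it from its exact left end, losing $\Oh(\tau)$ letters on the right. Writing the lost letters explicitly gives Theorem~\ref{th:literals}.

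For Theorem~\ref{th:threehalves}, we group the phrases into pairs and keep the two outer ends of each pair exact. Both losses then fall next to the middle boundary, where they form one string of $\Oh(\tau)$ letters. There are few such strings, so this one has almost always occurred before. Three phrases thus replace two.

\paragraph{Two Exact Ends Are a Dictionary Problem}
For Theorem~\ref{th:hardness}, we alternate patterns with spacers. Each spacer can be copied in one phrase, but no phrase can cross deep into it from outside. A pattern with its spacer then costs two phrases if the pattern is located, and at least three otherwise.

\paragraph{Exact Factorization}
The index of~\cite{KK24} stores all $\Theta(N)$ synchronizing positions and pays $\sqrt{\log n}$ for each. We store only those next to the boundaries of an approximate factorization, since every leftmost occurrence crosses such a boundary. A query must then try several synchronizing positions of its pattern. Storing $\lambda$ consecutive positions per boundary lets it try only every $\lambda$th one, and $\lambda=(\log\log n)^5$ makes the total query time small enough.

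The price is that the part of the pattern to the left of a tried position no longer fits in a word, as prefix RMQ requires. We therefore re-encode left contexts in $\Oh(\log n)$ bits so that one long query becomes $\Oh(\log\log n)$ short ones.

\section{Auxiliary Tools}\label{sec:tools}

\subsection{Sorting Arbitrary Suffixes}

The following extension of Theorem~\ref{th:sss} uses the standard treatment of runs from~\cite{KK19}. We include the proof for completeness.

\begin{lemma}\label{lm:sort}
For every $A\subseteq[1\dd n]$, the suffixes of $T$ starting in $A$ can be sorted in $\Oh(N+|A|)$ time.
\end{lemma}
\begin{proof}
Let $\tau=\tau_0$, and sort the suffixes at a $\tau$-synchronizing set $\Sy$. We give each position $j$ a key of $\Oh(\log n)$ bits that determines the order of its suffix, and apply radix sort. The first component of the key is $T[j\dd j+3\tau-1)$, padded with zeros past the end of the text. If it contains $T[n]$, it already distinguishes $j$ from all other positions. Otherwise, it determines whether $j\in\R$.

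If $j\notin\R$, the second component is the rank of the suffix at the first element of $\Sy$ that is at least $j$. By density, this element is below $j+\tau$. By consistency, its offset from $j$ is determined by the first component. Ties are therefore broken correctly.

If $j\in\R$, let $p$ be the shortest period of the first component and let $e=j+p+\LCE(j,j+p)$ be the position that breaks this period. Suffixes with the same first component agree until one of them breaks the period. Hence those with $T[e]<T[e-p]$ come first, by increasing $e-j$, and the others follow by decreasing $e-j$. We add this information to the key. Suffixes that are still tied agree on their first $e-j$ letters, so we finish with the key of $e-3\tau+2$. This position is not in $\R$ by (R2).

Each key takes $\Oh(1)$ time, using LCE queries and a bitvector of $\Sy$ with rank support.
\end{proof}

\subsection{Short Codes for Deep Trees}

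\begin{lemma}\label{lm:code}
Consider a rooted tree with $M\ge2$ leaves in which every internal node has at least two children. In $\Oh(M)$ time, we can assign to the leaves a prefix-free set of binary codewords of length $\Oh(\log M)$ with the following property. Given a node $v$ of depth $d$, in $\Oh(\log(d+2))$ time we can list $\Oh(\log(d+2))$ strings such that a leaf lies below $v$ if and only if its codeword starts with a listed string. No codeword is a proper prefix of a listed string.
\end{lemma}
\begin{proof}
Decompose the tree into heavy paths, and consider a path whose top has $W$ leaves below it. The \emph{items} of the path are the light children of its nodes, in top-down order, followed by its bottom leaf. The bottom leaf counts as the only item of the last node, so every node of the path has an item. The \emph{weight} $w$ of an item is the number of leaves below it.

Give each item the length $w$, increased by $\lfloor W/(2i^2)\rfloor$ if it is the first item of the $i$th node. These lengths sum to less than $2W$. Lay out intervals of these lengths consecutively in $[0\dd U)$, where $U\in[2W\dd4W)$ is a power of two. An interval of length $L$ contains an aligned dyadic interval of length greater than $L/4$. The binary address of this dyadic interval is the \emph{local code} of the item. Local codes are prefix-free, preserve the order of the items, and have length at most $\log(W/L)+4$. This is at most $\log(W/w)+4$ for every item, and at most $2\log i+5$ for the first item of the $i$th node.

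The codeword of a leaf concatenates the local codes along the path from the root. There are at most $1+\log M$ of them, and the terms $\log(W/w)$ telescope to $\log M$. So codewords have $\Oh(\log M)$ bits, and each node is processed in $\Oh(1)$ time.

Let $v$ be the $i$th node of its heavy path, so $i\le d+1$. Let $\pi$ concatenate the local codes leading to this path, and let $c$ be the local code of the first item of $v$. The leaves below $v$ are those below this item or a later item of the path. We list $\pi c$, and also $\pi c'1$ for every prefix $c'0$ of $c$. Since local codes preserve order, these $\Oh(\log(i+1))$ strings capture exactly those leaves. Finally, a proper prefix of a listed string is a proper prefix of $\pi c$, which is a prefix of a codeword. It is therefore not a codeword.
\end{proof}

\subsection{Two-Sided Search}

\begin{proposition}\label{pr:twosided}
Let $\Sy$ be a $\tau_0$-synchronizing set of size $\Oh(N)$, let $\Sy'\subseteq\Sy$, and let $m=\max(|\Sy'|,\lceil\sqrt n\rceil)$. In $\Oh(N+m\sqrt{\log n}\log\log n)$ time and $\Oh(N+m\log\log n)$ space, we can build a data structure for the following queries. Given $s\in\Sy$ and a fragment $T[s-o\dd s+r)$ with $0\le o\le\lceil\log^3n\rceil$ and $r\ge1$, return the smallest $s'\in\Sy'$ such that $T[s'-o\dd s'+r)$ matches this fragment, or report that there is none. A query takes $\Oh((\log\log n)^3)$ time.
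\end{proposition}
\begin{proof}
\emph{Components.} The \emph{right trie} is the compact trie of the suffixes $T[s\dd n]$ for $s\in\Sy$. We write $\mathrm{rank}(s)$ for the rank of a leaf in it. The \emph{left trie} is the compact trie of the reversed prefixes $T[1\dd s]$ for $s\in\Sy$. Both support weighted ancestor queries.

We apply Lemma~\ref{lm:code} to the left trie, ignoring the root if it has one child. We pad all codewords with zeros to a common length and cut them into $c=\Oh(1)$ chunks of $\lfloor\log m\rfloor$ bits. For each $t\in[0\dd c)$, we order $\Sy'$ by the pair consisting of the first $t$ chunks and $\mathrm{rank}(\cdot)$. We store a predecessor structure on these pairs and the structure of Theorem~\ref{th:prmq} on this sequence. The label of an element is its chunk number $t+1$, and its value is its rank within $\Sy'$ in text order.

\emph{Implementation of queries.} A weighted ancestor query in the right trie gives the interval $I$ of ranks of the positions that agree with $s$ on $T[s\dd s+r)$. A weighted ancestor query in the left trie gives a node $v$ whose leaves are the positions that agree with $s$ on $T[s-o\dd s]$. The depth of $v$ is at most $o+1$, so Lemma~\ref{lm:code} lists $\Oh(\log\log n)$ strings for it. Padding creates no false matches, by the last claim of that lemma.

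Write a listed string as $t<c$ full chunks followed by a remainder $X$ of at most one chunk. The elements of $\Sy'$ that have these $t$ chunks and a rank in $I$ form a range of the $t$th sequence, which we find by two predecessor queries. A prefix RMQ with $X$ gives the smallest suitable position in this range. We return the minimum over all listed strings.

\emph{Construction algorithm.} Lemma~\ref{lm:sort}, applied to $T$ and its reverse, gives the orders needed for the tries. The tries, codes, sequences, and predecessor structures take $\Oh(N+m)$ time. The remaining cost is that of $c$ applications of Theorem~\ref{th:prmq}.
\end{proof}

\section{Approximate Factorization in Optimal Time}\label{sec:approx}

\subsection{Anchors and Candidates}

\begin{lemma}\label{lm:anchors}
For $1\le\tau\le\tau_0$, in $\Oh(n/\tau)$ time we can compute a set $A$ of $\Oh(n/\tau)$ positions with the following property. Every previous factor $T[i\dd j)$ of length greater than $3\tau$ has a shift $\Delta$ and positions $a\in[i\dd i+\tau)$ and $b\in[j-3\tau\dd j)$ such that
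\[a,\ a-\Delta,\ b,\ b-\Delta\in A.\]
\end{lemma}
\begin{proof}
Let $\Sy$ be the $\tau$-synchronizing set from Theorem~\ref{th:sss}. The set $A$ has two kinds of elements.
\begin{enumerate}
\item For $s\in\Sy$, it contains $s,s+\tau,s+2\tau,\ldots$ up to the next element of $\Sy$, and $s-\tau,s-2\tau,\ldots$ down to the previous one. If there is no such element, we stop at the end of the text.
\item Let $T[x\dd y)$ be a $\tau$-run with shortest period $p$. Its \emph{roots} are the two positions in $[x\dd x+2p)$ at which the least rotation of $T[x\dd x+p)$ starts. For each root $f$, the set contains all of $f,f+\tau,f+2\tau,\ldots$ that are below $y$.
\end{enumerate}
By (R2), a gap of length $g$ between consecutive elements of $\Sy$ contributes $\Oh(1+g/\tau)$ positions. This gives the size and time bounds. We verify the property in three cases.

\emph{Case 1: $\Sy\cap[i\dd j-2\tau]\ne\emptyset$.} Take any shift $\Delta$. By consistency, a position $s\in[i\dd j-2\tau]$ is in $\Sy$ exactly when $s-\Delta$ is. Let $s_1$ and $s_2$ be the first and last elements of $\Sy$ in this interval. Let $a$ be the least of $s_1,s_1-\tau,\ldots$ that is at least $i$. Let $b$ be the greatest of $s_2,s_2+\tau,\ldots$ that is at most $j-2\tau$. There is no element of $\Sy$ in $[a\dd s_1)$, in $[s_2+1\dd b]$, or in the shifted copies of these intervals. So all four positions are of the first kind.

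In the other cases, (R1) shows that $T[i\dd j)$ lies in a $\tau$-run $T[x\dd y)$ with shortest period $p\le\tau/3$. It suffices to find a shift $\Delta$ and a root $f<i+\tau$ of this run such that $f+t\tau-\Delta\in A$ whenever $t\ge0$ and $f+t\tau\in[i\dd j)$. Indeed, the progression $f,f+\tau,\ldots$ then meets both $[i\dd i+\tau)$ and $[j-\tau\dd j)$.

\emph{Case 2: $i\ge x+p$.} Take $\Delta=p$, and let $f$ be the second root. Then $f<x+2p\le i+p$, and $f-\Delta$ is the first root.

\emph{Case 3: $i<x+p$.} Let $i-\Delta$ be the leftmost occurrence of $T[i\dd j)$. It lies in a $\tau$-run $T[x'\dd y')$ with the same shortest period. Moreover $i-\Delta<x'+p$, since otherwise $i-\Delta-p$ would be an earlier occurrence. Let $f\in[i\dd i+p)$ be the position where the least rotation starts. Then $f$ is a root of $T[x\dd y)$ and $f-\Delta$ is a root of $T[x'\dd y')$. The shifted progression stays below $j-\Delta\le y'$, so it lies in $A$.
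\end{proof}

\begin{proposition}\label{pr:candidates}
For $1\le\tau\le\tau_0$, in $\Oh(n/\tau)$ time we can compute $\Oh(n/\tau)$ previous factors, called \emph{candidates}, together with their shifts. For every previous factor $T[i\dd j)$ of length greater than $3\tau$, some candidate contains $[i\dd j-3\tau)$ and some candidate contains $[i+3\tau\dd j)$.
\end{proposition}
\begin{proof}
Let $A$ be the set from Lemma~\ref{lm:anchors}. For each $a\in A$, we maximize $\LCE(a,a')$ over $a'\in A$ with $a'<a$, and make the resulting fragment starting at $a$ a candidate. To do so, we sort $A$ by suffixes using Lemma~\ref{lm:sort}. As in~\cite{CI08}, the best $a'$ is the nearest entry with a smaller text position on the left or on the right of $a$ in this order. Two scans with a stack find these entries for all $a$.

Similarly, for each $b\in A$, we maximize the length of the common suffix of $T[1\dd b)$ and $T[1\dd b')$ over $b'\in A$ with $b'<b$. The resulting fragment ending just before $b$ is a candidate. This uses the same procedure on the reversed text, still comparing positions in the order of $T$. Empty candidates are discarded.

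Given $T[i\dd j)$, take $\Delta$, $a$, and $b$ from Lemma~\ref{lm:anchors}. The choice $a'=a-\Delta$ shows that a candidate contains $[a\dd j)$. The choice $b'=b-\Delta$ shows that a candidate contains $[i\dd b)$.
\end{proof}

The \emph{reach} $r(i)$ is the largest $y$ such that some candidate $T[x\dd y)$ has $x\le i<y$, or $i$ if there is none. The fragment $T[i\dd r(i))$ is empty or a previous factor with a known shift. After sorting the candidates by their starting positions, one sweep evaluates $r$ at any increasing sequence of $q$ positions in $\Oh(n/\tau+q)$ time.

\subsection{Copies Followed by Explicit Letters}\label{sec:literals}

\begin{proof}[Proof of Theorem~\ref{th:literals}]
If $\epsil\log_\sigma n<100$ for the original alphabet, we compute the exact factorization in $\Oh(n)=\Oh(N/\epsilon)$ time. Otherwise, we apply Proposition~\ref{pr:candidates} with $\tau=\lfloor\frac{\epsilon}{24}\log_\sigma n\rfloor\ge1$ and process the text between the two added letters. At position $i$, we output the copy $T[i\dd r(i))$ followed by the next $3\tau$ letters, or by all remaining letters if there are fewer. There are $\Oh(n/\tau)$ pieces, so the time is $\Oh(n/\tau)=\Oh(N/\epsilon)$.

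Suppose that $i$ lies in the LZ77 phrase $T[i_0\dd j)$. If $i<j-3\tau$, then this phrase is a previous factor of length greater than $3\tau$, so $r(i)\ge j-3\tau$. If $i\ge j-3\tau$, the same inequality is trivial. The piece therefore extends at least to the end of the phrase, and at most one piece starts in each phrase.
\end{proof}

\subsection{Three Phrases for Every Two}\label{sec:threehalves}

\begin{proposition}\label{pr:threehalves}
In $\Oh(N)$ time we can compute an LZ77-like factorization with at most $\lceil3z/2\rceil+\Oh(n^{1/4})$ phrases.
\end{proposition}
\begin{proof}
Let $\tau=\tau_0$. A \emph{window} is a fragment of length $6\tau$. We proceed in three steps.
\begin{enumerate}
\item We compute the candidates of Proposition~\ref{pr:candidates}.
\item We tabulate the leftmost occurrence of every window. For this, we scan the blocks of length $12\tau$ starting at positions $1,1+6\tau,1+12\tau,\ldots$, the last ones possibly shorter. Using a table of size $\sigma^{12\tau}\le\sqrt n$, we skip every full block equal to an earlier one. We inspect all windows of the other $\Oh(\sqrt n)$ blocks. Every window lies in a block, and a leftmost occurrence never lies in a skipped block.
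\item We parse from left to right. A position $i$ is \emph{good} if the window starting at $i$ exists and is a previous factor. At a good position, we output the longer of this window and $T[i\dd r(i))$. At any other position, we output one letter.
\end{enumerate}
At most $\sigma^{6\tau}+6\tau=\Oh(n^{1/4})$ positions are not good. Every phrase starting at a good position has length at least $6\tau$, so the total time is $\Oh(N)$.

It remains to count the phrases that start at good positions. Group the LZ77 phrases into consecutive pairs $T[i\dd j)$, $T[j\dd k)$, and split each pair into three possibly empty zones:
\[[i\dd j-3\tau),\qquad[j-3\tau\dd j+3\tau)\cap[i\dd k),\qquad[j+3\tau\dd k).\]
By Proposition~\ref{pr:candidates}, each nonempty outer zone is contained in a candidate. The middle zone has length at most $6\tau$. Hence a phrase starting at a good position extends at least to the end of its zone, and each zone contains at most one such start. If $z$ is odd, the unpaired phrase needs only the first two zones. The total is at most $\lceil3z/2\rceil$.
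\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:threehalves}]
Apply Proposition~\ref{pr:threehalves}. If it returns more than $\sqrt n$ phrases, then $z=\Omega(\sqrt n)$, and the additive term is $\Oh(z/n^{1/4})$. Otherwise $z\le\sqrt n$, and Theorem~\ref{th:exact} computes the exact factorization in $\Oh(N)$ time. The proof of that theorem uses only Proposition~\ref{pr:threehalves} from this section, so the argument is not circular.
\end{proof}

\section{Exact Factorization and Its Size}\label{sec:output}

In this section, $\tau=\tau_0$ and $\Sy$ is the $\tau$-synchronizing set from Theorem~\ref{th:sss}. We set
\[D=\lceil\log^3n\rceil,\qquad\lambda=\lceil(\log\log n)^5\rceil.\]

\subsection{An Index Built from Phrase Boundaries}

\begin{proposition}\label{pr:index}
Given an LZ77-like factorization with $z'$ phrases, in $\Oh(N+z'\sqrt{\log n}\,(\log\log n)^6)$ time and $\Oh(N+z'(\log\log n)^6)$ space we can build a data structure that computes $\first(i,\ell)$ in time
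\[\Oh\big((1+\kappa/\lambda)(\log\log n)^3\big),\qquad\text{where }\kappa=|\Sy\cap[i\dd i+\min(\ell,D)]|.\]
\end{proposition}
\begin{proof}
\emph{Components.} We \emph{mark} all multiples of $D$. For every starting position $b$ of a phrase, we also mark $b$, $b-\tau$, and $b-2\tau$, as far as they lie in the text. For each marked position, we \emph{select} the last $\lambda$ elements of $\Sy$ at or before it and the first element after it. The set $\Sy'$ of selected positions has size $\Oh(\lambda(z'+n/D))$. We store the structure of Proposition~\ref{pr:twosided} for $\Sy'$, the structure of Theorem~\ref{th:easy}, and a bitvector of $\Sy$ with rank support. Since $n/D\le N/\log^2n$, the construction meets the stated bounds.

\emph{Implementation of queries.} By Theorem~\ref{th:easy}, we may assume that $\ell\ge3\tau-1$ and $i\notin\R$. Let $h=\min(\ell-2\tau,D)$, so $h\ge\tau-1$. Let $o_1<\dots<o_t$ be the offsets $o\in[0\dd h]$ with $i+o\in\Sy$. Density gives $t\ge1$.

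We \emph{try} the offsets $o_1,o_{1+\lambda},o_{1+2\lambda},\ldots$. For a tried offset $o$, we query Proposition~\ref{pr:twosided} with $s=i+o$ and the fragment $T[i\dd i+\ell)$. If the answer is $s'$, then $s'-o$ is an occurrence of this fragment. We return the smallest occurrence found. As $t\le\kappa$, the time is as claimed.

\emph{Correctness.} We must show that $i^*=\first(i,\ell)$ is found. First, we claim that $i^*+o$ is marked for some $o\in[0\dd h]$. If $h=D$, a multiple of $D$ will do. Otherwise $h=\ell-2\tau$. A leftmost occurrence of length at least two cannot lie inside one phrase, so it contains the starting position $b$ of a phrase. The interval $[i^*\dd i^*+h]$ has at least $\tau$ elements, and $i^*\le b<i^*+h+2\tau$. It therefore contains one of $b$, $b-\tau$, and $b-2\tau$, which proves the claim.

By consistency, the elements of $\Sy$ in $[i^*\dd i^*+h]$ are exactly $i^*+o_1,\ldots,i^*+o_t$. If $o<o_1$, then $i^*+o_1$ is the first element of $\Sy$ after the marked position $i^*+o$, so it is selected. Otherwise, let $u$ be the largest index with $o_u\le o$. The positions $i^*+o_v$ with $\max(0,u-\lambda)<v\le u$ are all selected, and one of these indices satisfies $v\equiv1\pmod\lambda$.

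In both cases, $i^*+o_v\in\Sy'$ for a tried offset $o_v$. The query for this offset yields an occurrence no later than $i^*$, hence $i^*$ itself.
\end{proof}

\subsection{Computing the Factorization}\label{sec:exact}

\begin{proof}[Proof of Theorem~\ref{th:exact}]
Proposition~\ref{pr:threehalves} gives a factorization with $z'=\Oh(z+n^{1/4})$ phrases. This bound also holds when $z$ counts the phrases of the non-overlapping variant, which has at least as many.

If $z'(\log\log n)^6>N$, we run the algorithm of~\cite[Theorem 1.1]{KK24}. It handles both variants in $\Oh(N\sqrt{\log n})$ time and $\Oh(N)$ space, which is within the claimed bounds. Otherwise, we build the index of Proposition~\ref{pr:index}, which then takes $\Oh(N)$ space.

The phrase starting at $i$ has the largest length $\ell$ satisfying $\first(i,\ell)<i$, or $\first(i,\ell)+\ell\le i$ in the non-overlapping variant. If no positive length qualifies, it is one letter. Both conditions are monotone in $\ell$. Doubling followed by binary search thus finds a phrase of length $\ell$, with its shift, using $\Oh(\log(\ell+1))$ queries of length at most $2\ell$.

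There are at most $n/\log^6n$ phrases longer than $\log^6n$. Each costs $\Oh(\log n\cdot D\cdot(\log\log n)^3)$ time, which sums to $\Oh(N)$.

Every other phrase $T[i\dd i+\ell)$ costs $\Oh((1+\kappa_i/\lambda)(\log\log n)^4)$ time, where $\kappa_i=|\Sy\cap[i\dd i+\min(2\ell,D)]|$. Suppose that $s\in\Sy$ is counted in $\kappa_i$, and let $d=s-i$. Then $d\le D$ and $\ell\ge d/2$, so every later phrase starts at or after $s-d/2$. The distances from $s$ to the phrases that count it therefore at least halve each time, and there are $\Oh(\log D)$ such phrases. This gives $\sum_i\kappa_i=\Oh(N\log\log n)$. The total query time is
\[\Oh\big(z(\log\log n)^4+N(\log\log n)^5/\lambda\big)=\Oh\big(z(\log\log n)^4+N\big).\qedhere\]
\end{proof}

\subsection{Estimating the Number of Phrases}\label{sec:estimate}

\begin{lemma}\label{lm:slow}
After $\Oh(N)$-time preprocessing, $\first(i,\ell)$ can be computed in $\Oh(n^{1/24}\log n)$ time.
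\end{lemma}
\begin{proof}
The \emph{context} of $s\in\Sy$ is $T[s-\tau\dd s)$, padded with zeros before the start of the text. We sort $\Sy$ by context, breaking ties by the suffix $T[s\dd n]$, and build a range minimum structure on the resulting array of positions.

By Theorem~\ref{th:easy}, we may assume that $\ell\ge3\tau-1$ and $i\notin\R$. Let $s=i+o$ be the first element of $\Sy$ that is at least $i$, so $o<\tau$. By consistency, the occurrences of $T[i\dd i+\ell)$ are the positions $s'-o$ such that $s'\in\Sy$, the context of $s'$ ends with $T[i\dd s)$, and $\LCE(s',s)\ge\ell-o$. Padding creates no false matches because $T[1]$ is unique. For each of the at most $\sigma^\tau\le n^{1/24}$ suitable contexts, these $s'$ form a range of the array. We find it by binary search and take its minimum.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:estimate}]
If Proposition~\ref{pr:threehalves} returns at most $n^{7/8}$ phrases, we compute $z$ exactly in $\Oh(N)$ time by Theorem~\ref{th:exact}. Otherwise $z=\Omega(n^{7/8})$.

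Cut $T$ into $M=\Oh(n^{3/4})$ blocks of length $W=\lceil n^{1/4}\rceil$, the last possibly shorter. Let $x_b\le W$ be the least number of pieces into which block $b$ can be cut so that each piece is one letter or a previous factor of $T$. Concatenating these solutions shows $\sum_bx_b\ge z$. Cutting the LZ77 phrases at the block boundaries shows $\sum_bx_b\le z+M$.

Each $x_b$ can be computed greedily with $\Oh(W\log n)$ queries to Lemma~\ref{lm:slow}. We sample $\lceil\sqrt n\rceil$ blocks independently and uniformly, and return $M$ times the mean of their values. This takes $\Oh(n^{3/4+1/24}\log^2n)=o(N)$ time. By Hoeffding's inequality, with probability at least $1-1/n$ the result differs from $\sum_bx_b$ by $\Oh(n^{3/4}\sqrt{\log n})$. The total error is then $o(z/n^{1/9})$.
\end{proof}

\section{Hardness Below $3/2$}\label{sec:hardness}

\begin{definition}[$(K,\epsilon)$-Partial Dictionary Matching]\label{def:pdm}
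The input is a packed text $X\in\{0,1\}^n$ and $q=\lceil Kn/\log n\rceil$ distinct packed patterns $P_1,\ldots,P_q$ of a common length $m\le2\log n$, each of which occurs in $X$. The task is to report an occurrence of at least $\epsilon q$ of the patterns.
\end{definition}

The index of~\cite{KK24} locates all the patterns in $\Oh(n/\sqrt{\log n})$ time. A natural candidate for a hard instance is a uniformly random $X$ with patterns of length $\lceil\log n\rceil$ copied from random positions.

\begin{proof}[Proof of Theorem~\ref{th:hardness}]
Let $k=\lceil\log q\rceil+1$. Let $Y$ be a de Bruijn string of order $k$ over the letters $\{2,3\}$, so its $2^k$ fragments of length $k$ are distinct. Define the \emph{spacers} $Q_i=Y[i\dd i+2k)$ for $i\in[1\dd q]$. They have distinct length-$k$ prefixes and distinct length-$k$ suffixes. We run the assumed algorithm on
\[T=X\cdot4\cdot Y\cdot4\cdot P_1Q_1\,P_2Q_2\cdots P_qQ_q.\]
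This text has length $\Oh(n)$. An Eulerian tour gives $Y$ in $\Oh(q)$ time, so $T$ can be packed in $\Oh(n/\log n)$ time.

\emph{The optimum is about $2q$.} Every $P_i$ and every $Q_i$ is a previous factor. By~\cite{LZ76}, the text $X$ needs at most $cn/\log n$ phrases for an absolute constant $c$, and $Y$ needs $\Oh(q/\log q)$. Choosing $K\ge4c/\epsilon$, for large $n$ we get $z(T)\le(2+\epsilon/2)q$. The returned factorization thus has at most
\[(\tfrac32-\epsilon)(2+\tfrac\epsilon2)q\le(3-\tfrac54\epsilon)q\]
phrases.

\emph{Every missed pattern costs a third phrase.} Let $u$ be the number of patterns $P_i$ whose displayed occurrence lies inside one phrase. We exhibit $3q-1-u$ distinct phrase starts.
\begin{enumerate}
\item Consider the last letter of $P_i$ followed by the first $k$ letters of $Q_i$. A letter of $\{0,1\}$ precedes a letter of $\{2,3\}$ only at the start of a spacer, and the spacers have distinct length-$k$ prefixes. This string therefore occurs once in $T$ and cannot lie inside a phrase. So a phrase starts at one of the first $k$ letters of $Q_i$.
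\item For $i<q$, the same argument applies to the last $k$ letters of $Q_i$ followed by the first letter of $P_{i+1}$. So a phrase starts at one of the last $k-1$ letters of $Q_i$ or at the first letter of $P_{i+1}$.
\item If $P_i$ does not lie inside one phrase, then a phrase starts at one of its letters other than the first.
\end{enumerate}
Since $|Q_i|=2k$, all these sets of positions are disjoint. Hence $3q-1-u\le(3-\frac54\epsilon)q$, which gives $u\ge\epsilon q$ for large $n$.

\emph{Reading off the occurrences.} If $P_i$ lies inside one phrase, the shift of that phrase gives an earlier occurrence of $P_i$. This occurrence consists of $m$ letters of $\{0,1\}$, so it lies in $X$ or coincides with an earlier pattern. The patterns are distinct, so it lies in $X$. One scan of the factorization thus locates at least $\epsilon q$ patterns.
\end{proof}

\begin{thebibliography}{FGGK15}

\bibitem[AGKR04]{AGKR04} S.~Alstrup, C.~Gavoille, H.~Kaplan, and T.~Rauhe. Nearest common ancestors: A survey and a new algorithm for a distributed environment. \emph{Theory of Computing Systems}, 37(3):441--456, 2004.

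\bibitem[CI08]{CI08} M.~Crochemore and L.~Ilie. Computing longest previous factor in linear time and applications. \emph{Information Processing Letters}, 106(2):75--80, 2008.

\bibitem[CLL+05]{CLL05} M.~Charikar, E.~Lehman, D.~Liu, R.~Panigrahy, M.~Prabhakaran, A.~Sahai, and A.~Shelat. The smallest grammar problem. \emph{IEEE Transactions on Information Theory}, 51(7):2554--2576, 2005.

\bibitem[CT11]{CT11} M.~Crochemore and G.~Tischler. Computing longest previous non-overlapping factors. \emph{Information Processing Letters}, 111(6):291--295, 2011.

\bibitem[Ell23]{Ell23} J.~Ellert. Sublinear time Lempel-Ziv (LZ77) factorization. In \emph{SPIRE}, pages 171--187, 2023.

\bibitem[EN26]{EN26} J.~Ellert and L.~Nalbach. Practical and space-efficient LZ77 and LZ pre-compression via string synchronizing sets. arXiv:2609.30193, 2026.

\bibitem[FG15]{FG15} J.~Fischer and P.~Gawrychowski. Alphabet-dependent string searching with Wexponential search trees. In \emph{CPM}, pages 160--171, 2015.

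\bibitem[FGGK15]{FGGK15} J.~Fischer, T.~Gagie, P.~Gawrychowski, and T.~Kociumaka. Approximating LZ77 via small-space multiple-pattern matching. In \emph{ESA}, pages 533--544, 2015.

\bibitem[FH11]{FH11} J.~Fischer and V.~Heun. Space-efficient preprocessing schemes for range minimum queries on static arrays. \emph{SIAM Journal on Computing}, 40(2):465--492, 2011.

\bibitem[GM59]{GM59} E.~N. Gilbert and E.~F. Moore. Variable-length binary encodings. \emph{Bell System Technical Journal}, 38(4):933--967, 1959.

\bibitem[Kem19]{Kem19} D.~Kempa. Optimal construction of compressed indexes for highly repetitive texts. In \emph{SODA}, pages 1344--1357, 2019.

\bibitem[KK19]{KK19} D.~Kempa and T.~Kociumaka. String synchronizing sets: Sublinear-time BWT construction and optimal LCE data structure. In \emph{STOC}, pages 756--767, 2019.

\bibitem[KK23]{KK23} D.~Kempa and T.~Kociumaka. Breaking the $O(n)$-barrier in the construction of compressed suffix arrays and suffix trees. In \emph{SODA}, pages 5122--5202, 2023.

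\bibitem[KK24]{KK24} D.~Kempa and T.~Kociumaka. Lempel-Ziv (LZ77) factorization in sublinear time. In \emph{FOCS}, pages 2045--2055, 2024. Section numbers refer to arXiv:2409.12146.

\bibitem[KK25]{KK25} D.~Kempa and T.~Kociumaka. On the hardness hierarchy for the $O(n\sqrt{\log n})$ complexity in the word RAM. In \emph{STOC}, pages 290--300, 2025. arXiv:2503.21049.

\bibitem[KU96]{KU96} J.~K\"arkk\"ainen and E.~Ukkonen. Lempel-Ziv parsing and sublinear-size index structures for string matching. In \emph{WSP}, pages 141--155, 1996.

\bibitem[LZ76]{LZ76} A.~Lempel and J.~Ziv. On the complexity of finite sequences. \emph{IEEE Transactions on Information Theory}, 22(1):75--81, 1976.

\bibitem[RRRS13]{RRRS13} S.~Raskhodnikova, D.~Ron, R.~Rubinfeld, and A.~Smith. Sublinear algorithms for approximating string compressibility. \emph{Algorithmica}, 65(3):685--709, 2013.

\bibitem[Ryt03]{Ryt03} W.~Rytter. Application of Lempel--Ziv factorization to the approximation of grammar-based compression. \emph{Theoretical Computer Science}, 302(1--3):211--222, 2003.

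\bibitem[ZL77]{ZL77} J.~Ziv and A.~Lempel. A universal algorithm for sequential data compression. \emph{IEEE Transactions on Information Theory}, 23(3):337--343, 1977.

\end{thebibliography}
\end{document}
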